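\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\MR}{\mathsf{MR}^{\nu}}
\newcommand{\SR}{\mathsf{SR}^{\nu}}
\newcommand{\CR}{\mathsf{CR}^{\nu}}
\newcommand{\MLR}{\mathsf{MLR}^{\nu}}
\newcommand{\WR}{\mathsf{W2R}^{\nu}}
\newcommand{\Den}{\mathsf{Den}^{\nu}}
\newcommand{\Mild}{\mathsf{Mild}^{\nu}}
\newcommand{\R}{\mathsf{R}^{\nu}(\preceq)}

\begin{document}

\title[Merging at every computable horizon]{Algorithmic randomness and the merging of probability measures at every computable horizon}
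\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huttegger, Walsh, and Zaffora Blando characterized Martin-L\"of and Schnorr randomness by the summability of the Kullback-Leibler divergence between one-step forecasts. We determine how far ahead the forecasts may look. At a computable horizon, both characterizations hold if the number of forecasts pending at any one time is bounded, and both merging notions are empty otherwise. The same dichotomy gives characterizations of computable randomness and of weak 2-randomness. More generally, we identify the merging random sequences for each of their merging relations, each of their three distances, every computable exponent, and every computable horizon, as well as for the infinite horizon of Blackwell and Dubins. The results hold for every computable probability measure with full support.
\end{abstract}

\maketitle
\tableofcontents

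\section{Introduction}\label{sec:intro}

Two Bayesian forecasters who start from compatible priors and see the same data will almost surely come to agree. Blackwell and Dubins \cite{BD} proved this for forecasts of the whole future, and Kalai and Lehrer \cite{KL94} studied forecasts of the next observation. Huttegger, Walsh, and Zaffora Blando \cite{HWZ} asked on which individual data streams the agreement occurs when the priors are computable. They attached a class of \emph{merging random} sequences to each choice of four parameters, and they identified several of these classes. This article identifies the remaining ones, for computable horizons and for the infinite horizon.

We begin with their framework. Throughout, \emph{measure} means a computable probability measure on $2^{\N}$ that gives positive mass to each cylinder $[\sigma]$, and $\nu$ is a fixed measure. We write $\F_m$ for the algebra generated by the first $m$ bits and $\F_\infty$ for the Borel $\sigma$-algebra. For positive distributions $P,Q$ on a finite set, the total variational distance, the Hellinger distance, and the Kullback-Leibler divergence are given by
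\[
T=\max_E|P(E)-Q(E)|,\qquad H^2=\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2,\qquad D=\sum_xP(x)\ln\frac{P(x)}{Q(x)} .
\]
They satisfy
\begin{equation}\label{eq:ineq}
T\le H,\qquad H^2\le 2T,\qquad H^2\le D,\qquad 2T^2\le D .
\end{equation}
Each of them can only decrease on passing to a subalgebra, and for measures on $2^{\N}$ its value on $\F_\infty$ is the limit of its values on $\F_m$ (see \cite{PW}).

A \emph{horizon} is a function $g:\N\to\N$ with $g(n)>n$ for all $n$, or else the \emph{strong} horizon $g=\infty$. The \emph{weak} horizon is $g(n)=n+1$. For $\rho\in\{T,H,D\}$ and a measure $\mu$, let $\rho^\mu_g(\sigma)$ be the $\rho$-distance on $\F_{g(|\sigma|)}$ between $P=\nu(\cdot\mid\sigma)$ and $Q=\mu(\cdot\mid\sigma)$. For the weak horizon we write $\rho^\mu_+(\sigma)$.

\begin{defn}\label{defn:relations}
Let $Y(\sigma)=\nu(\sigma)/\mu(\sigma)$ and $Y_n(X)=Y(X\uh n)$. The \emph{merging relations} considered here are absolute continuity $\nu\ll\mu$ and the following.
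\begin{enumerate}[leftmargin=*]
\item $\nu\ll_{kl}\mu$ if $\sup_n\E_\nu\ln Y_n$ is finite, and $\nu\ll_{klc}\mu$ if it is also computable.
\item $\nu\ll_{bd}\mu$ if $\E_\nu\sup_nY_n$ is finite, and $\nu\ll_{bdc}\mu$ if it is also computable.
\item $\nu\ll_{dom}\mu$ if $Y$ is bounded.
\item $\nu\ll_{comp}\mu$ if from a rational $\epsilon>0$ one can compute a rational $\delta>0$ such that $\mu(A)<\delta$ implies $\nu(A)<\epsilon$ for all Borel $A$.
\item $\nu\ll_{\mathsf{MLR}}\mu$ if every Martin-L\"of $\nu$-random sequence is Martin-L\"of $\mu$-random.
\end{enumerate}
We call the five relations in (1)--(3) \emph{entropic}.
\end{defn}

All of these occur in \cite{HWZ} except $\ll_{dom}$, which is the ``grain of truth'' condition of \cite{KL93}.

\begin{defn}[\cite{HWZ}]
Let $\preceq$ be a merging relation. A sequence $\omega$ belongs to $\MR_0(\preceq,\F_{g(n)},\rho)$ if $\rho_g^\mu(\omega\uh n)\to0$ for every measure $\mu$ with $\nu\preceq\mu$. For $p\ge1$, it belongs to $\MR_p(\preceq,\F_{g(n)},\rho)$ if $\sum_n\rho_g^\mu(\omega\uh n)^p<\infty$ for every such $\mu$.
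\end{defn}

We write $\WR\subseteq\MLR\subseteq\CR\subseteq\SR$ for the weakly 2-random, Martin-L\"of random, computably random, and Schnorr random sequences relative to $\nu$. Recall that $\omega\in\WR$ if $\omega$ is in no $\nu$-null $\Pi^0_2$ set, and $\omega\in\CR$ if every non-negative computable $\nu$-martingale is bounded along $\omega$. The main theorem of \cite{HWZ} is
\[
\MLR=\MR_1(\ll_{kl},\F_{n+1},D),\qquad \SR=\MR_1(\ll_{klc},\F_{n+1},D).
\]
The first identity is extended there to $\F_{n+\ell}$. The second is left open for $\ell>1$, and both are left open for faster horizons such as $\F_{2n+1}$. It turns out that what matters is how many forecasts concern the same bit.

\begin{defn}
The \emph{overlap} of $g$ at $k$ is $w_g(k)=|\{n: n\le k<g(n)\}|$.
\end{defn}

\begin{thm}\label{thm:main}
Let $g:\N\to\N$ be a computable horizon. If $g$ has bounded overlap, then
\begin{align*}
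\SR&=\MR_1(\ll_{klc},\F_{g(n)},D), & \CR&=\MR_1(\ll_{bdc},\F_{g(n)},D),\\
\MLR&=\MR_1(\ll_{kl},\F_{g(n)},D), & \WR&=\MR_2(\ll,\F_{g(n)},H).
\end{align*}
If $g$ has unbounded overlap, then all four of these merging classes are empty.
\end{thm}

A strictly increasing $g$ has bounded overlap exactly when $g(n)-n$ is bounded. So the Schnorr identity holds for every $\F_{n+\ell}$, and both identities fail at every faster increasing computable horizon. Bounded overlap still allows arbitrarily long forecasts: take $g(2^k)=2^{k+1}$ and $g(n)=n+1$ for all other $n$.

Theorem~\ref{thm:main} is part of a classification, in which each merging relation is paired with a randomness notion $\R$:
\[
\begin{array}{c|c|c|c|c}
\preceq & \ll_{klc} & \ll_{bdc},\ \ll_{dom} & \ll_{bd},\ \ll_{kl},\ \ll_{comp},\ \ll_{\mathsf{MLR}} & \ll\\ \hline
\R & \SR & \CR & \MLR & \WR
\end{array}
\]
We start with the exponent $0$. Let $\Den$ be the set of $\omega$ such that $\nu(\mathcal C\mid\omega\uh n)\to1$ for every effectively closed set $\mathcal C$ containing $\omega$. The members of $\MLR\cap\Den$ are called \emph{density random} \cite{MNZ,HWZ24}.

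\begin{thm}\label{thm:limit}
Suppose that $\rho\in\{T,H\}$, or that $\rho=D$ and $\preceq$ is entropic.
\begin{enumerate}[leftmargin=*]
\item For every computable horizon $g:\N\to\N$, one has $\MR_0(\preceq,\F_{g(n)},\rho)=\R$.
\item $\MR_0(\preceq,\F_\infty,\rho)$ equals $\SR$ if $\preceq$ is $\ll_{klc}$, and equals $\R\cap\Den$ otherwise.
\end{enumerate}
\end{thm}

Since $\WR\subseteq\Den$, the Blackwell-Dubins Theorem for computable priors holds exactly on the weakly 2-random sequences. Restricted to priors at finite divergence from $\nu$, it holds exactly on the density random sequences. Part (1) also gives $\MR_0(\ll_{bdc},\F_{n+1},T)=\CR$. In \cite{HWZ} it is shown that this class contains the computably random sequences satisfying an additional mildness condition, and the converse is raised as a question.

For exponents $p\ge1$ we need two more notions. Put
\[
v_g(\sigma)=\max_{E\in\F_{g(|\sigma|)}}\nu(E\mid\sigma)\big(1-\nu(E\mid\sigma)\big).
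\]
An \emph{order} is a non-decreasing unbounded function $h:\N\to\N$. We call a sequence of reals $x_n$ \emph{slow} if, for each computable order $h$, one has $x_n\le h(n)$ for all large $n$.

\begin{thm}\label{thm:sums}
Let $p\ge1$, and let $g$ be computable or strong. If $g$ has unbounded overlap, as the strong horizon does, then $\MR_p(\preceq,\F_{g(n)},\rho)$ is empty for all $\preceq$ and $\rho$. If $g$ has bounded overlap, then this class is as follows.
\begin{enumerate}[leftmargin=*]
\item It is $\R$ if $\rho=D$ and $\preceq$ is entropic, or if $\rho\in\{T,H\}$ and $p\ge2$.
\item It is empty if $\rho=H$ and $p<2$.
\item If $\rho=T$ and $p<2$ is computable, it is the set of $\omega\in\R$ for which
\[
V_n(\omega)=\sum_{m\le n}v_g(\omega\uh m)^{p/(2-p)}
\]
is slow, when $\preceq$ is $\ll_{klc}$, or bounded, when $\preceq$ is any other relation.
\end{enumerate}
\end{thm}

For the uniform measure the class in (3) is empty. For a less balanced example, let the bits be independent, with bit $n$ equal to $1$ with probability $\frac12(n+1)^{-\beta}$, where $0<\beta<1$ is rational. At the weak horizon the class in (3) is then $\R$ for $p>2/(1+\beta)$, and is empty otherwise.

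It remains to pair $D$ with the relations that are not entropic. Let $\Mild_g$ be the set of $\omega$ with $\inf_n\min_\tau\nu(\tau\mid\omega\uh n)>0$, where $\tau$ ranges over the extensions of $\omega\uh n$ of length $g(n)$. Unlike the mildness of \cite{HWZ}, this also constrains the outcomes that do not occur.

\begin{thm}\label{thm:mild}
Let $\preceq$ be $\ll_{comp}$, $\ll_{\mathsf{MLR}}$, or $\ll$, and let $p=0$ or $p\ge1$. For every computable horizon $g:\N\to\N$, one has $\MR_p(\preceq,\F_{g(n)},D)=\R\cap\Mild_g$. For the strong horizon the class is empty.
\end{thm}

Finally, for increasing horizons we can drop the assumption that $g$ is computable. The two halves of the main theorem of \cite{HWZ} then behave differently, because there are unbounded non-decreasing slow functions.

\begin{thm}\label{thm:noncomp}
Let $g:\N\to\N$ be any strictly increasing horizon.
\begin{enumerate}[leftmargin=*]
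\item $\MR_1(\ll_{klc},\F_{g(n)},D)$ is $\SR$ if $g(n)-n$ is slow, and is empty otherwise.
\item For the uniform measure $\nu$, one has $\MR_1(\ll_{kl},\F_{g(n)},D)=\MLR$ if and only if $g(n)-n$ is bounded.
\end{enumerate}
\end{thm}

We do not classify horizons that are not of the form $\F_{g(n)}$, and Theorem~\ref{thm:noncomp} is all that we prove about non-computable $g$. The only restriction on the exponent is the computability of $p$ in Theorem~\ref{thm:sums}(3).

Our arguments build on earlier work in several places. From \cite{HWZ} we take the idea of reading the accumulated divergence as an integral test, and the idea of splitting a long horizon into sequences of disjoint forecasts. That article also proves $\MLR=\MR_2(\ll_{\mathsf{MLR}},\F_{n+1},H)$. It announces a companion article on the strong horizon, which we have not seen and which may overlap with Theorem~\ref{thm:limit}(2). The use of the square root of the likelihood ratio to control Hellinger sums is due to Vovk \cite{Vovk}. Agreement between measures about randomness is related to absolute continuity in \cite{BM} and to almost sure merging in \cite{ZB}. Miyabe \cite{MiyabePred} connected computable randomness with the convergence of dominating computable predictors, and the one-step cases for $\ll_{dom}$ are close to his work. For the strong horizon we need L\'evy's Upward Theorem at density random points. For the uniform measure this follows from results of Andrews, Cai, Diamondstone, Lempp, and Miller and of Miyabe, Nies, and Zhang \cite{MNZ}. For general measures, \cite[Theorem 1.8]{HWZ24} treats $L_p$ tests with $p>1$. We need $L_1$ tests and general $\nu$, and we prove this case in Proposition~\ref{prop:levy}.

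The article is organized as follows. In \S\ref{sec:prelim} we introduce schedules, which select disjoint forecasts, and in \S\ref{sec:positive} we show that random sequences merge along every schedule. In \S\ref{sec:negative} we build measures that fail to merge and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:limit}--\ref{thm:noncomp} are proved in \S\S\ref{sec:density}--\ref{sec:noncomp}, in that order.

\section{Dyadic martingales and schedules}\label{sec:prelim}

We write $\sqsubseteq$ for the prefix relation and $\sqsubset$ for its strict version. For a function $F$ on strings, $F_n(X)=F(X\uh n)$. Expectations and martingales are relative to $\nu$ unless we say otherwise, and $\E[f\mid\sigma]$ is the average of $f$ over $[\sigma]$.

We use the following standard facts. A \emph{Martin-L\"of test} is a lower semicomputable (lsc) function $f:2^{\N}\to[0,\infty]$ with finite expectation, and it is a \emph{Schnorr test} if the expectation is computable. A sequence is in $\MLR$, respectively $\SR$, if and only if every such test is finite on it \cite{Levin,Miyabe}. Along a sequence in $\CR$, every non-negative computable martingale converges (\cite[Theorem 7.1.3]{DH} and \cite[\S6]{HWZ}). Every non-negative computable supermartingale is bounded along such a sequence, since adding its predictable part turns it into a larger computable martingale.

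Given $\mu$, put $d=D^\mu_+$. For a horizon $g:\N\to\N$, the chain rule reads
\begin{equation}\label{eq:chain}
D^\mu_g(\sigma)=\E[\ln Y_{g(|\sigma|)}\mid\sigma]-\ln Y(\sigma)
=\frac1{\nu(\sigma)}\sum_{\sigma\sqsubseteq\tau,\ |\tau|<g(|\sigma|)}\nu(\tau)d(\tau).
\end{equation}
The outer terms are also equal when $g=\infty$. Let
\[
\theta(n)=\sum_{|\tau|\ge n}\nu(\tau)d(\tau).
\]
Then $\nu\ll_{kl}\mu$ if and only if $\theta(0)<\infty$, and $\nu\ll_{klc}\mu$ if and only if $\theta(n)$ converges effectively to $0$. In the latter case there are a constant $C$ and a computable sequence $0=s(0)<s(1)<\cdots$ with $\theta(s(j))\le C4^{-j}$. We call $s$ a \emph{rate} for $\mu$, and we let $h_s$ be the computable order with $h_s(n)=j+1$ for $s(j)\le n<s(j+1)$.

\begin{lem}\label{lem:chain}
Each of $\ll_{dom}$ and $\ll_{bdc}$ implies $\ll_{bd}$, and $\ll_{klc}$ implies $\ll_{kl}$. Moreover, each of $\ll_{bd}$, $\ll_{kl}$, $\ll_{comp}$, $\ll_{\mathsf{MLR}}$, $\ll$ implies the next.
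\end{lem}
\begin{proof}
All of this is trivial or is in \cite[\S1]{HWZ}, except that $\ll_{kl}$ implies $\ll_{comp}$. Let $C$ be an integer bound for $\theta(0)$, which is the divergence on $\F_\infty$. Restricting to the algebra generated by a Borel set $A$ gives $C\ge\nu(A)\ln(1/\mu(A))-\ln2$. So $\mu(A)<e^{-(C+1)/\epsilon}$ implies $\nu(A)<\epsilon$.
\end{proof}

\begin{lem}\label{lem:cover}
If each point of a Borel set $E$ has infinitely many prefixes $\sigma$ with $Y(\sigma)\le K$, then $\nu(A\cap E)\le K\mu(A)$ for all Borel $A$.
\end{lem}
\begin{proof}
Let $U\supseteq A$ be open. The minimal strings $\sigma$ with $[\sigma]\subseteq U$ and $Y(\sigma)\le K$ give disjoint cylinders covering $A\cap E$. So $\nu(A\cap E)\le K\mu(U)$, and we take the infimum over $U$.
\end{proof}

\begin{defn}
Let $g:\N\to\N$ be a computable horizon. The \emph{window} of $\sigma$ is $\{\tau\sqsupseteq\sigma:|\tau|<g(|\sigma|)\}$. A \emph{schedule} for $g$ is a computable set $S$ of strings whose windows are pairwise disjoint. A string is \emph{free} if it is not in the window of any of its proper prefixes in $S$. We write $S(X)$ for the set of prefixes of $X$ in $S$.
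\end{defn}

Members of $S$ are free, and every infinite sequence has infinitely many free prefixes. One can define a schedule by recursion on length, deciding at each free string whether to put it in $S$.

\begin{lem}\label{lem:color}
If $g$ is computable and $w_g\le\ell$, then $2^{<\N}$ is a union of $\ell$ schedules for $g$.
\end{lem}
\begin{proof}
Color the natural numbers in increasing order. There are at most $\ell-1$ numbers $m<n$ with $g(m)>n$, so we can give $n$ the least of $\ell$ colors that none of them has. The strings whose lengths have a given color form a schedule.
\end{proof}

\begin{lem}\label{lem:comp}
Let $S$ be a schedule for $g$, let $Z$ be a non-negative computable supermartingale, and put $\Delta(\sigma)=Z(\sigma)-\E[Z_{g(|\sigma|)}\mid\sigma]$. If $\omega\in\CR$, then $\sum_{\sigma\in S(\omega)}\Delta(\sigma)<\infty$.
\end{lem}
\begin{proof}
Note that $\Delta\ge0$. Let $B(\tau)$ be the sum of $\Delta(\sigma)$ over the $\sigma\in S$ with $\sigma\sqsubseteq\tau$. Define
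\[
Z'(\tau)=\begin{cases}B(\tau)+\E[Z_{g(|\sigma|)}\mid\tau]&\text{if $\tau$ is in the window of $\sigma\in S$,}\\ B(\tau)+Z(\tau)&\text{if $\tau$ is in no such window.}\end{cases}
\]
If a child $\tau\iota$ of $\tau$ is free, then $Z'(\tau\iota)=B(\tau)+Z(\tau\iota)$, whether or not $\tau\iota\in S$. It follows that $Z'$ satisfies the martingale equation at strings of the first kind and the supermartingale inequality at strings of the second kind. So $Z'$ is bounded along $\omega$, and $B\le Z'$.
\end{proof}

The next lemma explains why $\ll_{bdc}$ is paired with computable randomness. The supremum in its definition takes no notice of what $Y$ does below its initial value.

\begin{lem}\label{lem:transfer}
Let $\xi$ be a measure, and suppose that $\xi(\omega\uh n)/\nu(\omega\uh n)$ is bounded away from $0$ for $n$ in a set $I$. Then there are $c>0$ and a measure $\mu$, with both $\nu\ll_{dom}\mu$ and $\nu\ll_{bdc}\mu$, such that
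\[
\rho_g^\mu(\omega\uh n)\ge c\,\rho_g^\xi(\omega\uh n)
\]
for all $n\ge1$ in $I$, all horizons $g$, and $\rho\in\{T,H\}$.
\end{lem}
\begin{proof}
Let $b=\omega(0)$ and $\bar b=1-b$. Put $\gamma=\nu([\bar b])/2$ and $\kappa=1-\xi([b])/2$. Let $\mu$ equal $\nu+\gamma\xi$ on $[b]$ and $\kappa\nu$ on $[\bar b]$, so that its total mass is $1$. Since $Y_0=1$, the function $\sup_nY_n$ equals $1$ on $[b]$ and $1/\kappa$ on $[\bar b]$. This gives both relations.

For a non-empty $\sigma\sqsubset\omega$ we have
\[
\mu(\cdot\mid\sigma)=(1-\lambda)\nu(\cdot\mid\sigma)+\lambda\xi(\cdot\mid\sigma),\qquad\lambda=\frac{\gamma\xi(\sigma)}{\nu(\sigma)+\gamma\xi(\sigma)},
\]
and $\lambda$ is bounded away from $0$ for $|\sigma|\in I$. Clearly $T^\mu_g(\sigma)=\lambda T^\xi_g(\sigma)$. If $x,y>0$ and $z=(1-\lambda)x+\lambda y$, then
\[
|\sqrt x-\sqrt z|=\frac{\lambda|x-y|}{\sqrt x+\sqrt z}\ge\frac\lambda2|\sqrt x-\sqrt y|.
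\]
Hence $H^\mu_g(\sigma)\ge\frac\lambda2H^\xi_g(\sigma)$.
\end{proof}

By Lemma~\ref{lem:chain}, this $\mu$ satisfies $\nu\preceq\mu$ for every merging relation except possibly $\ll_{klc}$.

\section{Merging along schedules}\label{sec:positive}

\begin{lem}\label{lem:ratio}
Suppose that $\nu\preceq\mu$.
\begin{enumerate}[leftmargin=*]
\item If $\preceq$ is $\ll_{dom}$ or $\ll_{bdc}$, then there is a computable martingale $\Gamma\ge Y$.
\item If $\preceq$ is not $\ll_{klc}$ and $\omega\in\R$, then $Y_n(\omega)$ has a finite positive limit.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\ll_{dom}$, take a constant. For $\ll_{bdc}$, let $G=\sup_nY_n$ and $\Gamma(\sigma)=\E[G\mid\sigma]$. The functions $\max_{m\le n}Y_m$ increase to $G$, and $\E G$ is computable. So they converge effectively in $L_1(\nu)$, and $\Gamma$ is computable.

(2) Here $\omega\in\CR$, so the computable martingale $1/Y$ has a finite limit along $\omega$. It therefore suffices to bound $Y$ along $\omega$. For $\ll_{dom}$ and $\ll_{bdc}$, use (1). Next, observe that $Y$ is a non-negative computable $\mu$-martingale. If $\R=\MLR$, then $\omega\in\mathsf{MLR}^\mu$ by Lemma~\ref{lem:chain}, so $Y$ is bounded along $\omega$. If $\preceq$ is $\ll$, then the $\Pi^0_2$ set $\{\sup_nY_n=\infty\}$ is $\mu$-null, hence $\nu$-null, and so it omits $\omega$.
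\end{proof}

\begin{prop}\label{prop:schedule}
Let $S$ be a schedule for a computable horizon $g$. Suppose that $\nu\preceq\mu$ and $\omega\in\R$.
\begin{enumerate}[leftmargin=*]
\item If $\preceq$ is entropic, then $\sum_{\sigma\in S(\omega)}D_g^\mu(\sigma)<\infty$. If $\preceq$ is $\ll_{klc}$ and $s$ is a rate for $\mu$, then the terms with $|\sigma|\ge s(j)$ have sum $O(2^{-j})$.
\item In all cases, $\sum_{\sigma\in S(\omega)}H_g^\mu(\sigma)^2<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $f_n(X)$ be the sum of $D^\mu_g(\sigma)$ over the $\sigma\in S(X)$ with $|\sigma|\ge n$. These functions are uniformly lsc. Since the windows are disjoint, \eqref{eq:chain} gives $\E f_n\le\theta(n)$.

For $\ll_{kl}$ and $\ll_{bd}$, it follows that $f_0$ is a Martin-L\"of test. For $\ll_{klc}$, the reals $\E f_n$ are uniformly computable, because $\E(f_n-f_m)$ is computable for $m\ge n$ and $\E f_m\le\theta(m)$. As $\E f_{s(j)}\le C4^{-j}$, the sum $\sum_j2^jf_{s(j)}$ is a Schnorr test. So $f_{s(j)}(\omega)=O(2^{-j})$.

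For $\ll_{dom}$ and $\ll_{bdc}$, take $\Gamma$ from Lemma~\ref{lem:ratio}. Then $Z=\Gamma-\ln Y$ is a non-negative computable supermartingale. By \eqref{eq:chain}, its function $\Delta$ in Lemma~\ref{lem:comp} is $D_g^\mu$, and that lemma applies.

(2) For entropic relations, use $H^2\le D$. For the others, apply Lemma~\ref{lem:comp} to the supermartingale $Z=Y^{-1/2}$. Here $\Delta(\sigma)=\frac12Z(\sigma)H_g^\mu(\sigma)^2$, and $Z$ is bounded away from $0$ along $\omega$ by Lemma~\ref{lem:ratio}(2).
\end{proof}

\begin{cor}\label{cor:positive}
Let $g:\N\to\N$ be a computable horizon, and suppose that $\nu\preceq\mu$ and $\omega\in\R$. Then $H^\mu_g(\omega\uh n)^2$ tends to $0$, and it is summable if $g$ has bounded overlap. If $\preceq$ is entropic, the same holds for $D^\mu_g(\omega\uh n)$.
\end{cor}
\begin{proof}
Summability follows from Lemma~\ref{lem:color} and Proposition~\ref{prop:schedule}. For the limit, let $F$ be $(H^\mu_g)^2$ or $D^\mu_g$. Suppose that $F(\omega\uh n)\ge2\epsilon$ for infinitely many $n$, where $\epsilon>0$ is rational. Define a schedule $S$ as follows. At a free string $\sigma$, wait until one of $F(\sigma)>\epsilon$ and $F(\sigma)<2\epsilon$ is verified, and put $\sigma$ in $S$ in the first case. If $S(\omega)$ were finite, then all long prefixes of $\omega$ would be free, and infinitely many of them would enter $S$. So $S(\omega)$ is infinite, which contradicts Proposition~\ref{prop:schedule}.
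\end{proof}

\section{Failures of merging and proof of Theorem~\ref{thm:main}}\label{sec:negative}

For each string $\sigma$, computably choose a bit $\iota_\sigma$ with $\nu(\sigma\iota_\sigma\mid\sigma)<2/3$. Let $\delta_\sigma$ be the distribution on the next bit that is concentrated on $\iota_\sigma$.

Given a measure $\xi$ and a computable set $S$ of strings, define the measure $\xi^S$ by its one-step forecasts: these are $\frac14\xi(\cdot\mid\sigma)+\frac34\delta_\sigma$ for $\sigma\in S$, and are those of $\xi$ elsewhere. Let $c(\sigma)$ be the number of proper prefixes of $\sigma$ in $S$. Then
\begin{equation}\label{eq:shock}
\xi^S(\sigma)\ge4^{-c(\sigma)}\xi(\sigma)\ \text{ for all }\sigma,\qquad
\xi^S(\sigma\iota_\sigma\mid\sigma)-\nu(\sigma\iota_\sigma\mid\sigma)>\tfrac1{12}\ \text{ for }\sigma\in S.
\end{equation}
For a c.e.\ open set $U$, let $U[m]$ be the union of the cylinders of length at most $m$ enumerated into $U$ by stage $m$.

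\begin{prop}\label{prop:necessary}
For all $p,\preceq,g,\rho$, one has $\MR_p(\preceq,\F_{g(n)},\rho)\subseteq\R$.
\end{prop}
\begin{proof}
Let $\omega\notin\R$. By \eqref{eq:ineq} and monotonicity in the horizon, it suffices to find $\mu$ with $\nu\preceq\mu$ and $T^\mu_+(\omega\uh n)\not\to0$.

First suppose that $\R=\CR$. Take a non-negative computable martingale $N$ that is unbounded along $\omega$. After adding $1$ and rescaling, we may assume that $N=\xi/\nu$ for a measure $\xi$. Let $\hat N$ be a computable rational-valued function with $N/2\le\hat N\le N$. By recursion on length, put $\sigma\in S$ if and only if $\hat N(\sigma)\ge4^{c(\sigma)}$. As $\hat N$ is unbounded along $\omega$, infinitely many prefixes $\sigma$ of $\omega$ are in $S$. At these, \eqref{eq:shock} gives $\xi^S(\sigma)\ge\nu(\sigma)$ and $T_+^{\xi^S}(\sigma)>1/12$. Now apply Lemma~\ref{lem:transfer} to $\xi^S$. (This conversion of success into oscillation is in the spirit of \cite[Theorem 4.2]{FKNS}.)

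In the other cases there are uniformly c.e.\ open sets $U_1\supseteq U_2\supseteq\cdots$ with $\omega\in\bigcap_kU_k$ and $\nu(U_k)\to0$. If $\R$ is $\MLR$ or $\SR$, we can arrange that $\nu(U_k)\le8^{-k}$. If it is $\SR$, we can also arrange that $\nu(U_k)$ is uniformly computable. By recursion, put $\sigma\in S$ if and only if $[\sigma]\subseteq U_{c(\sigma)+1}[|\sigma|]$.

Let $c(X)$ be the number of prefixes of $X$ in $S$. We claim that $c(X)\ge k$ if and only if $X\in U_k$. The cylinder of the $k$th such prefix lies in $U_k$. Conversely, if $c(X)=i<k$ and $X\in U_k\subseteq U_{i+1}$, then a long enough prefix of $X$ would be a further member of $S$, which is absurd.

Let $\mu=\nu^S$. Since $c(\omega)=\infty$, we have $T^\mu_+(\omega\uh n)>1/12$ infinitely often. Also $\sup_nY_n(X)\le4^{c(X)}$ by \eqref{eq:shock}. We check that $\nu\preceq\mu$.
\begin{itemize}[leftmargin=*]
\item Lemma~\ref{lem:cover} gives $\nu(A)\le\nu(U_k)+4^k\mu(A)$ for all $k$ and $A$. So $\nu\ll\mu$.
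\item If $\nu(U_k)\le8^{-k}$, then $\E\,4^{c}\le1+\sum_k4^k\nu(U_k)<\infty$. So $\nu\ll_{bd}\mu$, and Lemma~\ref{lem:chain} supplies the other three relations paired with $\MLR$.
\item In the Schnorr case, $\sum_{\sigma\in S}\nu(\sigma)=\E\,c=\sum_k\nu(U_k)$ is computable, so the first series converges effectively. Since $d\le\ln4$ on $S$ and $d=0$ elsewhere, $\nu\ll_{klc}\mu$.\qedhere
\end{itemize}
\end{proof}

We turn to unbounded overlap. The point is that a small disagreement about one bit is counted by every forecast which foresees it.

\begin{lem}\label{lem:nudge}
Let $t:2^{<\N}\to[0,\frac12]$ be computable, with $\sum_nt(X\uh n)\le1$ for all $X$. Let $\xi$ have the one-step forecasts $(1-t(\sigma))\nu(\cdot\mid\sigma)+t(\sigma)\delta_\sigma$. Then $\xi\ge e^{-2}\nu$ and $D^\xi_+\le2t$. Moreover, if $|\sigma|\le k<g(|\sigma|)$ and $t(\tau)\ge a$ for all $\tau\sqsupseteq\sigma$ of length $k$, then $T_g^\xi(\sigma)\ge a/6$.
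\end{lem}
\begin{proof}
The first two claims follow from $1-t\ge e^{-2t}$. For the third, let $P$ and $Q$ be the laws of the first $k+1$ bits under $\nu(\cdot\mid\sigma)$ and $\xi(\cdot\mid\sigma)$. Let $P'$ draw the first $k$ bits according to $P$ and the last bit according to the forecast of $\xi$. Since $T_+^\xi(\tau)\ge t(\tau)/3$, we have
\[
T(P,P')=\sum_{\tau\sqsupseteq\sigma,\ |\tau|=k}\nu(\tau\mid\sigma)\,T^\xi_+(\tau)\ge a/3 .
\]
On the other hand, $T(P',Q)$ is the distance between the marginals of $P$ and $Q$ on the first $k$ bits, and so it is at most $T(P,Q)$. By the triangle inequality, $a/3\le2T(P,Q)\le2T_g^\xi(\sigma)$.
\end{proof}

\begin{prop}\label{prop:empty}
Let $g$ be any horizon. Suppose that there is a computable sequence $k_1<k_2<\cdots$ with $w_g(k_j)\ge2^{j^2}$ for infinitely many $j$. Then $\MR_p(\preceq,\F_{g(n)},\rho)$ is empty for all $p\ge1$ and all $\preceq$ and $\rho$. In particular, this holds if $g$ is strong, or is computable with unbounded overlap.
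\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:nudge} with $t(\sigma)=2^{-j}$ for $|\sigma|=k_j$, and $t(\sigma)=0$ otherwise. As $D^\xi_+\le2t$, we have $\nu\ll_{klc}\xi$. For every $\omega$, every $q\ge1$, and every $j$,
\[
\sum_nT_g^\xi(\omega\uh n)^q\ge w_g(k_j)\,(2^{-j}/6)^q .
\]
The right side is unbounded in $j$, so the series diverges. Since $\xi\ge e^{-2}\nu$, Lemma~\ref{lem:transfer} gives a measure with the same divergence at $\omega$ for each of the other relations. Finally, $H\ge T$ and $D\ge2T^2$. For the last sentence, note that an unbounded computable $w_g$ lets us find the $k_j$ by search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded overlap, combine Corollary~\ref{cor:positive} with Proposition~\ref{prop:necessary}. For unbounded overlap, use Proposition~\ref{prop:empty}.
\end{proof}

We can now answer the questions about merging relations in \cite[\S1]{HWZ}.

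\begin{cor}
Each of $\ll_{bdc}$ and $\ll_{klc}$ implies $\ll_{comp}$, but $\ll_{bdc}$ does not imply $\ll_{klc}$. If $\nu\ll\mu$ and $\frac{d\nu}{d\mu}$ is $L_2(\mu)$-computable, then $\nu\ll_{klc}\mu$.
\end{cor}
\begin{proof}
The two implications are in Lemma~\ref{lem:chain}. If $\ll_{bdc}$ implied $\ll_{klc}$, then Theorem~\ref{thm:main} would give $\SR\subseteq\CR$. This is false for the uniform measure (see \cite{DH}).

For the last claim, let $f=\frac{d\nu}{d\mu}$, and take norms in $L_2(\mu)$. Since $Y_n=\E_\mu[f\mid\F_n]$, the numbers $\epsilon_n=\|f-Y_n\|$ are uniformly computable and decrease to $0$. The function $\phi(x)=x\ln x$ has $|\phi'(x)|\le x^{-1/2}+x$, whence $|\phi(x)-\phi(y)|\le2|x-y|^{1/2}+|x-y|(x+y)$. So $\E_\nu\ln Y_n=\E_\mu\phi(Y_n)$ is within $2\epsilon_n^{1/2}+2\epsilon_n\|f\|$ of $\E_\mu\phi(f)$, and it converges effectively.
\end{proof}

\section{Density and proof of Theorem~\ref{thm:limit}}\label{sec:density}

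At the strong horizon, \eqref{eq:chain} expresses the divergence as the expected sum of all future one-step divergences. The difficulty for general $\nu$ is that this expectation may be carried by a very unlikely branch, which a density condition does not detect. We deal with this by moving mass toward the root until the expected future sum is bounded everywhere. A related inheritance of mass by prefixes occurs in the Madison tests of \cite{MNZ}. The second moment estimate below is the classical energy inequality (see \cite{Garsia}).

\begin{prop}\label{prop:levy}
Let $a:2^{<\N}\to[0,\infty)$ be computable with $\sum_\tau a(\tau)<\infty$, and put
\[
Z(\sigma)=\frac1{\nu(\sigma)}\sum_{\tau\sqsupseteq\sigma}a(\tau).
\]
If $\omega\in\MLR\cap\Den$, then $Z(\omega\uh n)\to0$.
\end{prop}
\begin{proof}
Increasing each $a(\tau)$ by at most $4^{-|\tau|}$, we may assume that $a$ is a computable rational-valued function. The function $Z$ is a left-c.e.\ supermartingale. So the sets $\{X:\exists n\ Z(X\uh n)>K\}$ are uniformly c.e.\ open, of measure at most $Z(\emptyset)/K$. As $\omega\in\MLR$, there is an integer $K$ with $Z(\omega\uh n)\le K$ for all $n$.

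Fix a computable rational-valued $\hat\nu$ with $\nu\le\hat\nu\le2\nu$, and a computable enumeration $\tau_0,\tau_1,\ldots$ of all strings without repetition. Call $\sigma$ \emph{light at stage $i$} if
\[
\sum\{a(\tau_j):j\le i,\ \tau_j\sqsupseteq\sigma\}\le K\hat\nu(\sigma).
\]
This is decidable. Every prefix of $\omega$, including the empty string, is light at every stage. Let $\pi_i$ be the longest prefix of $\tau_i$ all of whose prefixes are light at stage $i$. We move the mass $a(\tau_i)$ to $\pi_i$, by setting
\[
b(\pi)=\frac1{\nu(\pi)}\sum_{i:\,\pi_i=\pi}a(\tau_i),\qquad f_n=\sum_{k\ge n}b_k,\qquad
Z'(\sigma)=\E[f_{|\sigma|}\mid\sigma]=\frac1{\nu(\sigma)}\sum_{i:\,\pi_i\sqsupseteq\sigma}a(\tau_i).
\]
Here $b_k(X)=b(X\uh k)$ as usual. The functions $f_n$ are lsc, and $\E f_0=\sum_\tau a(\tau)<\infty$.

We note two properties of $Z'$. First, $Z'\le2K$ everywhere. Indeed, if $\pi_i\sqsupseteq\sigma$, then $\tau_i\sqsupseteq\sigma$ and $\sigma$ is light at stage $i$. So every partial sum of the last series above is at most $K\hat\nu(\sigma)$. Second, $Z'(\sigma)=Z(\sigma)$ for $\sigma\sqsubset\omega$. For, all prefixes of such a $\sigma$ are always light, so that $\pi_i\sqsupseteq\sigma$ if and only if $\tau_i\sqsupseteq\sigma$.

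Since $f_n^2\le2\sum_{k\ge n}b_kf_k$, conditioning the $k$th term on $\F_k$ gives, for $|\sigma|=n$,
\[
\E[f_n^2\mid\sigma]\le2\sum_{k\ge n}\E[b_kZ'_k\mid\sigma]\le4K\,Z'(\sigma)\le8K^2 .
\]
Now let $\epsilon>0$ be rational. As $f_0$ is a Martin-L\"of test, there is $m$ with $f_m(\omega)\le\epsilon$. The set $\mathcal C=\{f_m\le\epsilon\}$ is effectively closed and contains $\omega$. For $n\ge m$ we have $f_n\le\epsilon$ on $\mathcal C$, and so the Cauchy-Schwarz inequality gives
\[
Z(\omega\uh n)=\E[f_n\mid\omega\uh n]\le\epsilon+\big(8K^2\,\nu(\mathcal C^c\mid\omega\uh n)\big)^{1/2}.
\]
The last term tends to $0$ because $\omega\in\Den$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Part (1) follows from Corollary~\ref{cor:positive}, Proposition~\ref{prop:necessary}, and $T\le H$. We prove (2) in four steps. By \eqref{eq:ineq}, convergence to $0$ in $D$ implies convergence in $H$, which is equivalent to convergence in $T$.

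\emph{Step 1: necessity.} In view of Proposition~\ref{prop:necessary}, we need only show that merging implies $\omega\in\Den$ when $\preceq$ is not $\ll_{klc}$. Suppose that $U$ is c.e.\ open, $\omega\notin U$, and $\nu(U\mid\omega\uh n)\not\to0$. Let $S$ be the set of minimal strings $\tau$ with $[\tau]\subseteq U[|\tau|]$. It is computable and prefix-free, and it generates $U$. Let $\xi=\nu^S$ and $E=\bigcup_{\tau\in S}[\tau\iota_\tau]$. The measures $\xi$ and $\nu$ agree on members of $S$ and on prefixes of $\omega$, and no prefix of $\omega$ is in $S$. So \eqref{eq:shock} gives
\[
T^\xi_\infty(\omega\uh n)\ge\xi(E\mid\omega\uh n)-\nu(E\mid\omega\uh n)\ge\tfrac1{12}\,\nu(U\mid\omega\uh n).
\]
By Lemma~\ref{lem:transfer}, $\omega$ is not merging random.

\emph{Step 2: sufficiency for $\ll_{klc}$.} Let $\omega\in\SR$, and let $s$ be a rate for $\mu$. Put
\[
u_j=\sum_{s(j)\le k<s(j+1)}d_k,\qquad u_j^*=\max_n\E[u_j\mid\F_n],
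\]
where $d_k(X)=d(X\uh k)$. Since $u_j$ is $\F_{s(j+1)}$-measurable, the $u_j^*$ are uniformly computable step functions. Doob's maximal inequality gives
\[
\E\min(1,u_j^*)\le2^{-j}+\nu(u_j^*>2^{-j})\le2^{-j}+2^j\E u_j\le(1+C)2^{-j}.
\]
So $\sum_j\min(1,u_j^*)$ is a Schnorr test, and hence $\sum_ju_j^*(\omega)<\infty$. For $n\ge s(J)$, \eqref{eq:chain} gives $D^\mu_\infty(\omega\uh n)\le\sum_{j\ge J}u_j^*(\omega)$. Thus $D^\mu_\infty(\omega\uh n)\to0$.

\emph{Step 3: sufficiency for $T$ and $H$, for the other relations.} Let $\omega\in\R\cap\Den$ and $\nu\preceq\mu$. By Lemma~\ref{lem:ratio}, $Y_n(\omega)\to y\in(0,\infty)$. Fix a rational $q>y$, and choose $n_0$ such that $\omega$ lies in the effectively closed set
\[
\mathcal C=\{X:\forall m\ge n_0\ \ Y_m(X)\le q\}.
\]
Let $\sigma=\omega\uh n$ with $n\ge n_0$, and let $m>n$. The total variational distance on $\F_m$ between $\nu(\cdot\mid\sigma)$ and $\mu(\cdot\mid\sigma)$ is
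\[
\E\big[(1-Y(\sigma)/Y_m)^+\mid\sigma\big]\le1-Y(\sigma)/q+\nu(\mathcal C^c\mid\sigma).
\]
The bound does not depend on $m$. So $\limsup_nT^\mu_\infty(\omega\uh n)\le1-y/q$, and we let $q$ decrease to $y$.

\emph{Step 4: sufficiency for $D$, for the other entropic relations.} For $\ll_{kl}$ and $\ll_{bd}$, apply Proposition~\ref{prop:levy} with $a(\tau)=\nu(\tau)d(\tau)$; then $Z=D^\mu_\infty$ by \eqref{eq:chain}. For $\ll_{dom}$ and $\ll_{bdc}$, keep the notation of Step 3 and take $\Gamma$ from Lemma~\ref{lem:ratio}. We have $(\ln x)^2\le x$ for $x\ge1$, and $\E[Y_m\mid\sigma]\le\Gamma(\sigma)$. Splitting along $\mathcal C$ and using Cauchy-Schwarz, we get
\[
\E\Big[\ln\frac{Y_m}{Y(\sigma)}\,\Big|\,\sigma\Big]\le\ln\frac q{Y(\sigma)}+\Big(\frac{\Gamma(\sigma)}{Y(\sigma)}\,\nu(\mathcal C^c\mid\sigma)\Big)^{1/2}.
\]
The left side tends to $D^\mu_\infty(\sigma)$ as $m\to\infty$, and $\Gamma$ is bounded along $\omega$. So $\limsup_nD^\mu_\infty(\omega\uh n)\le\ln(q/y)$, and again we let $q$ decrease to $y$.
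\end{proof}

The inclusion $\WR\subseteq\Den$ used in \S\ref{sec:intro} is well known \cite{MNZ}. For $\mathcal C$ effectively closed and $q<1$ rational, the set of $X\in\mathcal C$ with $\nu(\mathcal C\mid X\uh n)<q$ infinitely often is $\Pi^0_2$, and it is null by L\'evy's theorem.

\section{Small exponents and proof of Theorem~\ref{thm:sums}}\label{sec:small}

Let $S$ be a schedule for a computable horizon $g$. For $\sigma\in S$, let $P_\sigma$ be the distribution $\nu(\cdot\mid\sigma)$ on the extensions of $\sigma$ of length $g(|\sigma|)$. Suppose that $Q_\sigma$ are uniformly computable positive distributions on the same sets. There is then a unique measure $\xi$ that forecasts $Q_\sigma$ at each $\sigma\in S$ and makes the same one-step forecasts as $\nu$ outside the windows of members of $S$. We call it the \emph{modification of $\nu$ by $(Q_\sigma)$}. At a free string $\tau$,
\begin{equation}\label{eq:product}
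\frac{\nu(\tau)}{\xi(\tau)}=\prod_{\sigma\in S,\ \sigma\sqsubset\tau}\frac{P_\sigma(\tau\uh g(|\sigma|))}{Q_\sigma(\tau\uh g(|\sigma|))}.
\end{equation}
Put
\[
\chi(\sigma)=\sum_\tau\frac{(P_\sigma(\tau)-Q_\sigma(\tau))^2}{Q_\sigma(\tau)}=\sum_\tau\frac{P_\sigma(\tau)^2}{Q_\sigma(\tau)}-1 .
\]
Since $\ln x\le x-1$, we have $D^\xi_g(\sigma)\le\chi(\sigma)$.

\begin{lem}\label{lem:witness}
In this situation, let $p\ge1$ and $\rho\in\{T,H\}$. Suppose that $\sum_{\sigma\in S(\omega)}\rho_g^\xi(\sigma)^p=\infty$, and that there are reals $\epsilon_n$ such that, for all $X$ and $n$,
\[
\sum_{\sigma\in S(X),\ |\sigma|\ge n}\chi(\sigma)\le\epsilon_n .
\]
Then $\omega\notin\MR_p(\preceq,\F_{g(n)},\rho)$ for every $\preceq$ other than $\ll_{klc}$. If $\epsilon_n\to0$ effectively, then this also holds for $\ll_{klc}$.
\end{lem}
\begin{proof}
By \eqref{eq:chain}, the divergence of $\xi$ on $\F_\infty$ is $\sum_{\sigma\in S}\nu(\sigma)D_g^\xi(\sigma)$. The terms with $|\sigma|\ge n$ have sum at most $\epsilon_n$. So $\nu\ll_{klc}\xi$ if $\epsilon_n\to0$ effectively, which proves the last claim.

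For the other relations, we may assume that $\omega\in\CR$, by Proposition~\ref{prop:necessary}. Let $\eta$ be the modification of $\nu$ by the distributions $P_\sigma^2/((1+\chi(\sigma))Q_\sigma)$. By \eqref{eq:product}, at each $\tau\in S(\omega)$ we have
\[
\frac{\nu(\tau)}{\xi(\tau)}=\frac{\eta(\tau)}{\nu(\tau)}\prod_{\sigma\in S,\ \sigma\sqsubset\tau}(1+\chi(\sigma))\le e^{\epsilon_0}\,\frac{\eta(\tau)}{\nu(\tau)} .
\]
The computable martingale $\eta/\nu$ is bounded along $\omega$. So Lemma~\ref{lem:transfer} applies, with $I$ the set of lengths of members of $S(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
The case of unbounded overlap is Proposition~\ref{prop:empty}. So assume that $w_g\le\ell$. Part (1) follows from Corollary~\ref{cor:positive}, Proposition~\ref{prop:necessary}, and $T\le H$.

\emph{Part} (2). By monotonicity it suffices to treat the weak horizon and rational $p<2$. Let $S$ be the schedule of all strings. For $|\sigma|=n$, put
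\[
a_n=\tfrac1{10}(n+1)^{-1/p},\qquad q=\nu(\sigma\iota_\sigma\mid\sigma),\qquad x=(\sqrt q+a_n)^2 .
\]
Since $q<2/3$, we have $x<9/10$. Let $Q_\sigma$ give probability $x$ to the bit $\iota_\sigma$. Then $H_+^\xi(\sigma)\ge a_n$. Also $0\le x-q\le2a_n\sqrt x$, so that
\[
\chi(\sigma)=\frac{(x-q)^2}{x(1-x)}\le40a_n^2 .
\]
As $\sum_na_n^p$ diverges and $\sum_na_n^2$ converges effectively, Lemma~\ref{lem:witness} excludes every $\omega$ for every relation.

\emph{Part} (3), \emph{sufficiency}. Write $v=v_g$ and $r=p/(2-p)$, so that $r\ge1$. Let $P,Q$ be the forecasts of $\nu,\mu$ at $\sigma$. Choose an event $E$ attaining their total variational distance. After complementing, we may assume that $P(E)\le1/2$, and then $P(E)\le2v(\sigma)$. Since $|\sqrt{P(E)}-\sqrt{Q(E)}|\le H$, we get
\[
T\le H\big(2\sqrt{P(E)}+H\big)\le3\sqrt v\,H+H^2 .
\]
Let $\omega\in\R$ and $\nu\preceq\mu$, and abbreviate $v_n=v(\omega\uh n)$ and $H_n=H^\mu_g(\omega\uh n)$. By Corollary~\ref{cor:positive}, $\sum_nH_n^2<\infty$. So it suffices to show that $\sum_n(\sqrt{v_n}H_n)^p<\infty$. For any set $J\subseteq\N$, H\"older's inequality gives
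\begin{equation}\label{eq:holder}
\sum_{n\in J}(\sqrt{v_n}H_n)^p\le\Big(\sum_{n\in J}v_n^r\Big)^{1-p/2}\Big(\sum_{n\in J}H_n^2\Big)^{p/2}.
\end{equation}
If $V_n(\omega)$ is bounded, take $J=\N$. If $\preceq$ is $\ll_{klc}$ and $V_n(\omega)$ is slow, take a rate $s$ for $\mu$, and let $J=[s(j),s(j+1))$. Comparison with the order $h_s$ shows that $\sum_{n\in J}v_n^r\le j+1$ for large $j$. Lemma~\ref{lem:color}, Proposition~\ref{prop:schedule}(1), and $H^2\le D$ show that $\sum_{n\in J}H_n^2=O(2^{-j})$. So the bounds \eqref{eq:holder} are summable in $j$.

\emph{Part} (3), \emph{necessity}. Suppose that $\omega$ fails the stated condition on $V_n$. If $\preceq$ is $\ll_{klc}$, choose a computable order $h_0$ with $V_n(\omega)>h_0(n)$ infinitely often, and put $h=h_0/\ell$. Otherwise put $h=0$. For a schedule $S$, let
\[
W(\tau)=1+\sum_{\sigma\in S,\ \sigma\sqsubseteq\tau}v(\sigma)^r .
\]
By the pigeonhole principle, one of the $\ell$ schedules of Lemma~\ref{lem:color} has $W_n(\omega)\to\infty$ and $W_n(\omega)\ge h(n)$ infinitely often. Fix such an $S$.

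For $\sigma\in S$, search for an event $E\in\F_{g(|\sigma|)}$ with $P_\sigma(E)(1-P_\sigma(E))>v(\sigma)/2$. Writing $I_E$ for its indicator, put
\[
t=\tfrac12\,v(\sigma)^{(r-1)/2}\big(W(\sigma)+h(|\sigma|)\big)^{-1/p},\qquad
Q_\sigma=P_\sigma\cdot\big(1+t\,(I_E-P_\sigma(E))\big).
\]
These are uniformly computable because $p$ is computable. Since $t\le1/2$, we have $Q_\sigma\ge P_\sigma/2$. Hence $\chi(\sigma)\le2t^2v(\sigma)$, while $T_g^\xi(\sigma)=tP_\sigma(E)(1-P_\sigma(E))\ge tv(\sigma)/2$. Using $p(r+1)/2=r$, these bounds become
\[
\chi(\sigma)\le\frac{v(\sigma)^r}{2\,(W(\sigma)+h(|\sigma|))^{2/p}},\qquad
T^\xi_g(\sigma)^p\ge\frac{4^{-p}\,v(\sigma)^r}{W(\sigma)+h(|\sigma|)} .
\]
Along any sequence, $v(\sigma)^r$ is the increment of $W$ at $\sigma\in S$. So the first bound gives the hypothesis on $\chi$ in Lemma~\ref{lem:witness}, with
\[
\epsilon_n=\int_{1+h(n)}^\infty x^{-2/p}\,dx .
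\]
This is finite since $p<2$, and it tends effectively to $0$ in the case of $\ll_{klc}$. For any $m$, there is $n>m$ with $W_n(\omega)\ge h(n)$ and $W_n(\omega)\ge2W_m(\omega)$. The second bound then gives
\[
\sum_{\sigma\in S(\omega),\ m<|\sigma|\le n}T_g^\xi(\sigma)^p\ge4^{-p}\,\frac{W_n(\omega)-W_m(\omega)}{2W_n(\omega)}\ge4^{-p-1}.
\]
So $\sum_{\sigma\in S(\omega)}T_g^\xi(\sigma)^p$ diverges, and Lemma~\ref{lem:witness} excludes $\omega$. Together with Proposition~\ref{prop:necessary}, this finishes the proof.
\end{proof}

\section{Mildness and proof of Theorem~\ref{thm:mild}}\label{sec:mild}

When the relation is not entropic, the second forecaster can make an unlikely outcome so much less likely that the divergence stays large, even though that outcome never occurs.

\begin{proof}[Proof of Theorem~\ref{thm:mild}]
Let $g:\N\to\N$ be computable. The least likely of $2^{g(n)-n}$ outcomes has probability at most $2^{-(g(n)-n)}$. So $\Mild_g$ is empty unless $g(n)-n$ is bounded. In particular, the claim for the strong horizon follows by monotonicity from the case $g(n)=2n+1$.

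Suppose that $\omega\in\R\cap\Mild_g$ and $\nu\preceq\mu$. Then $g$ has bounded overlap, so $\sum_nH_g^\mu(\omega\uh n)^2<\infty$ by Corollary~\ref{cor:positive}. Let $P,Q$ be the forecasts of $\nu,\mu$ at $\omega\uh n$. There is $a>0$, independent of $n$, with $P\ge a$ on every outcome. As $T\le H\to0$, we have $Q\ge a/2$ for large $n$. Then
\[
D\le\sum_\tau\frac{(P(\tau)-Q(\tau))^2}{Q(\tau)}\le\frac8a\,H^2 .
\]
So $D_g^\mu(\omega\uh n)$ is summable, and $\omega$ is merging random for every exponent.

For the converse, by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:chain}, it suffices to find $\mu$ with $\nu\ll_{comp}\mu$ and $D^\mu_g(\omega\uh n)\not\to0$ for all $\omega\notin\Mild_g$. We define a schedule $S$ by recursion, with $c(\sigma)$ again the number of proper prefixes of $\sigma$ in $S$. At a free string $\sigma$, wait until one of the following is verified:
\begin{itemize}[leftmargin=*]
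\item some extension $\tau_\sigma$ of length $g(|\sigma|)$ has $q_\sigma:=\nu(\tau_\sigma\mid\sigma)<2^{-c(\sigma)-2}$;
\item all extensions of that length have conditional probability greater than $2^{-c(\sigma)-3}$.
\end{itemize}
In the first case put $\sigma$ in $S$. If $\omega\notin\Mild_g$, then $S(\omega)$ is infinite, since otherwise $c$ would be eventually constant along $\omega$ and all long prefixes of $\omega$ would be free.

For $\sigma\in S$, let $Q_\sigma(\tau_\sigma)=q_\sigma e^{-1/q_\sigma}$, and obtain the other values of $Q_\sigma$ by multiplying $P_\sigma$ by a common factor. This factor lies between $1$ and $1/(1-q_\sigma)$. Let $\mu$ be the modification of $\nu$ by $(Q_\sigma)$. For $\sigma\in S$,
\[
D_g^\mu(\sigma)\ge1+(1-q_\sigma)\ln(1-q_\sigma)\ge1-q_\sigma\ge\tfrac34 .
\]

It remains to check that $\nu\ll_{comp}\mu$. For $k\ge1$, let $B_k$ be the union of the cylinders $[\tau_\sigma]$ with $q_\sigma<2^{-k}$. For each $i$, the strings $\sigma\in S$ with $c(\sigma)=i$ form a prefix-free set. Hence
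\[
\nu(B_k)\le\sum_{i\ge0}\min(2^{-k},2^{-i-2})=k2^{-k}.
\]
If $X\notin B_k$ and $\tau_\sigma\sqsubset X$, then $q_\sigma\ge2^{-k}$, and so $c(\sigma)<k$. There are thus at most $k$ such $\sigma$. By \eqref{eq:product}, $Y\le e^{k2^k}$ at every free prefix of $X$. Lemma~\ref{lem:cover} now gives
\[
\nu(A)\le k2^{-k}+e^{k2^k}\mu(A)
\]
for all Borel $A$ and all $k\ge1$, and this yields a computable modulus.
\end{proof}

\section{Non-computable horizons and proof of Theorem~\ref{thm:noncomp}}\label{sec:noncomp}

A horizon that lengthens more slowly than every computable order is overtaken by every computable rate of convergence, and this preserves the Schnorr characterization. A Martin-L\"of random sequence, on the other hand, can encode the times at which the horizon lengthens. Miller and Yu \cite{MY} use coding in a similar way to study initial segment complexity.

\begin{proof}[Proof of Theorem~\ref{thm:noncomp}]
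Put $\ell(n)=g(n)-n$, which is non-decreasing, and put $L_j=2^{j^2}$.

(1) Suppose that $\ell$ is slow. Let $\omega\in\SR$ and $\nu\ll_{klc}\mu$, and let $s$ be a rate for $\mu$. The horizon $g'(n)=n+h_s(n)$ is computable, and $g(n)\le g'(n)$ for large $n$. For $s(j)\le n<s(j+1)$, each string lies in at most $j+1$ of the $g'$-windows of strings of length $n$. So \eqref{eq:chain} gives
\[
\sum_{s(j)\le|\sigma|<s(j+1)}\nu(\sigma)D^\mu_{g'}(\sigma)\le(j+1)\,\theta(s(j))\le C(j+1)4^{-j}.
\]
Hence $X\mapsto\sum_nD^\mu_{g'}(X\uh n)$ is a Schnorr test, and $\sum_nD_g^\mu(\omega\uh n)<\infty$. The reverse inclusion is Proposition~\ref{prop:necessary}.

Suppose instead that $\ell(n)>h(n)$ infinitely often, for some computable order $h$. Choose computable $m_0<m_1<\cdots$ with $h(m_j)\ge L_{j+1}$. If $m_{j-1}\le n<m_j$ and $\ell(n)>h(n)$, then $\ell(m_j)>L_j$. So this inequality holds for infinitely many $j$. Put $k_j=m_j+L_j$. For those $j$, every $n\in[m_j,k_j]$ has $g(n)>k_j$, so that $w_g(k_j)\ge L_j$. Proposition~\ref{prop:empty} shows that the class is empty.

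(2) If $\ell$ is bounded, then it is eventually constant. So $g$ is computable with bounded overlap, and Theorem~\ref{thm:main} applies.

Otherwise choose $m_j$ with $\ell(m_j)>L_j$ for each $j\ge1$. By the Ku\v{c}era-G\'acs Theorem \cite[Theorem 8.3.2]{DH}, every function on $\N$ is computable from some Martin-L\"of random sequence. So there are $\omega\in\MLR$ and a Turing functional $\Phi$ with $\Phi^\omega(j)=m_j$. For a finite or infinite sequence $X$, let $e_j(X)$ be the least $e$, if there is one, such that $\Phi^{X\uh e}(j)$ halts within $e$ steps with output at most $e$. Define
\[
t(\tau)=\max\{2^{-j}:j\ge1,\ e_j(\tau)+L_j=|\tau|\},
\]
where the maximum of the empty set is $0$. This function is computable. Each $j$ contributes at most once along any sequence, so Lemma~\ref{lem:nudge} applies. It gives a measure $\xi$ with $\nu\ll_{dom}\xi$, and hence with $\nu\ll_{kl}\xi$.

Fix $j$, and let $k=e_j(\omega)+L_j$. For $e_j(\omega)\le n\le k$ we have $n\ge m_j$, and so $g(n)>k$. Moreover, $t(\tau)\ge2^{-j}$ for every extension $\tau$ of $\omega\uh n$ of length $k$. By Lemma~\ref{lem:nudge} and $D\ge2T^2$,
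\[
\sum_nD_g^\xi(\omega\uh n)\ge2L_j\,(2^{-j}/6)^2 .
\]
The right side tends to infinity with $j$. So $\omega$ is in $\MLR$ but not in $\MR_1(\ll_{kl},\F_{g(n)},D)$.
\end{proof}

\end{document}
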